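\documentclass[11pt]{amsart}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Subexponential lists at the Johnson radius]{Subexponential lists at the Johnson radius for rational function codes in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reed--Solomon codes of length $n$ are list decodable up to capacity in large characteristic. In fixed characteristic they can have $n^{\Omega(\log n)}$ codewords at the Johnson radius. That lower bound leaves room for quasi-polynomial time decoding up to capacity over every field.

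We show that this room disappears once messages may have a small denominator. For every prime power $Q$, each $a\in\{1/Q,1-1/Q\}$ and every $\delta>0$, we give an explicit word of length $n=Q^m$ that agrees with $2^{n^{\Omega(1)}}$ rational functions in at least $(a-\delta)n$ positions each. Their numerators have degree at most $(a^2+\delta)n$ and their denominators have degree at most $\delta n$. Thus the list size jumps from a constant to $2^{n^{\Omega(1)}}$ at the Johnson radius. In characteristic two we obtain lists of this size at every rate, at three quarters of the Johnson gap to capacity.

For $Q=2$ we show that every rational function close to our word comes from our construction. This determines the exponent of $n$ up to a constant factor. We also show that the interpolation step of the known decoders is insensitive to such denominators. A quasi-polynomial list size bound for Reed--Solomon codes, if one holds, must therefore use that the messages have no finite poles at all.
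\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

List decoding asks for all codewords that agree with a received word $\mathbf y$ in at least a fraction $a$ of the $n$ positions. For a code of rate $R$ over a large alphabet, small lists require $a\ge R$, and this limit is called capacity. For Reed--Solomon and algebraic-geometric codes, the algorithm of Guruswami and Sudan~\cite{GS99} works down to the Johnson bound $a=\sqrt R$. Guruswami and Xing~\cite{GX} reached capacity over alphabets of constant size. To do so they folded the codes, or restricted the evaluation points to a subfield, and then passed to a subcode.

It is natural to ask how much of this extra structure is needed. The answer depends on the characteristic. When the characteristic exceeds the dimension, every Reed--Solomon code can be list decoded up to capacity with lists of polynomial size~\cite{BCPZZ,Jer}. In fixed characteristic, which is the setting of all codes over bounded alphabets, there can be $n^{\Omega(\log n)}$ codewords at the Johnson radius~\cite{AGG}. If this were the worst case, one could still hope to decode all Reed--Solomon codes up to capacity in quasi-polynomial time.

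We show that this hope fails for a slightly larger code. Say that a rational function has \emph{type} $(k,\ell)$ if it can be written as $N/u$ with $\deg N\le k$ and $\deg u\le \ell$. Reed--Solomon codes are the case $\ell=0$. Taking $\ell=\delta n$ changes the relative distance by at most $\delta$. Our main result follows; its three parts are proved in Corollary~\ref{cor:main}, Corollary~\ref{cor:exact} and Theorem~\ref{thm:allrates}. Logarithms are to base two.

\begin{theorem}[Main]\label{thm:main}
Let $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $Q$ be a prime power and $a\in\{1/Q,1-1/Q\}$. There is $c>0$ such that the following holds for $n=Q^m$ and all large $m$. At least $2^{n^c}$ rational functions of type $((a^2+\delta)n,\delta n)$ agree with the word $(\alpha^{an})_{\alpha\in\F_n}$ in at least $(a-\delta)n$ positions.
\item[(ii)] If $Q=2$ and $\delta\le1/40$, then for all large $m$ the total number $L$ of such functions satisfies
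\[
\log L=n^{\Theta(\log\log(1/\delta)/\log(1/\delta))},
\]
where the implied constants are absolute.
\item[(iii)] Let $a\in(0,1)$ be arbitrary and put $R=a-\frac34a(1-a)$. There is $c>0$ such that the following holds for infinitely many $n$. On some set of $n$ points in a field of characteristic two, some word agrees with at least $2^{n^c}$ rational functions of type $((R+\delta)n,\delta n)$ in at least $(a-\delta)n$ positions.
\end{enumerate}
\end{theorem}

The agreement in part (i) is the largest possible up to $O(\delta)$, since a fixed margin above the Johnson bound gives lists of constant size (Lemma~\ref{lem:johnson}). In part (iii) the gap $a-R$ is three quarters of the gap $a(1-a)$ at the Johnson bound. The denominators can also be much smaller than $\delta n$. Degree $O(n^{1-1/(2D)})$ already gives $2^{\Omega(\log^Dn)}$ functions, for every fixed $D$ (Corollary~\ref{cor:sublinear}).

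We should be plain about the scope of these results. They do not settle the main problem left by~\cite{GX}, which is efficient list decoding of binary codes up to capacity. They also do not improve the bound $n^{\Omega(\log n)}$ for polynomials, because our functions do have poles. What they give is a sharp threshold for rational function codes and an obstruction for Reed--Solomon codes. Any bound on the list size that tolerates denominators of degree $\delta n$ must be at least $2^{n^{\Omega(1)}}$ in fixed characteristic.

\subsection{Prior and related work}

Lower bounds on the list size of Reed--Solomon codes were given by Justesen and H{\o}holdt~\cite{JH}. Ben-Sasson, Kopparty and Radhakrishnan~\cite{BKR} used subspace polynomials to obtain superpolynomial lists at vanishing rate. At constant rate, Zhu~\cite{Zhu} found superpolynomial lists over binary extension fields for every fixed rate. The work closest to ours is that of Alrabiah, Goyal and Guruswami~\cite{AGG}, who reached the Johnson radius. For example, at rate $1/4$ over $\F_{2^m}$ they obtain $n^{\Omega(\log n)}$ polynomials with agreement $1/2-o(1)$. On the positive side, explicit algebraic-geometric codes with specially chosen evaluation points achieve capacity in every characteristic~\cite{XYZ}. Figure~\ref{fig:table} summarizes the bounds most relevant here.

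Codes made of rational functions were studied by Elkies~\cite{Elk} and by Jin, Ma and Xing~\cite{JMX}. Their list decoding problem is rational interpolation with errors. It is the main subroutine in Wu's decoder for Reed--Solomon and BCH codes, and it can be solved up to the Johnson bound~\cite{Wu,BHNW}.

The ingredients of our construction are classical. The polynomials of Section~\ref{sec:spaced} are words of a BCH code of large designed distance, and the dimensions of such codes go back to Mann~\cite{Mann}. Guruswami and Rudra~\cite{GR06} used BCH codewords to prove lower bounds for list \emph{recovery}, where several candidate symbols are allowed at each position. The identity~\eqref{eq:key} places our polynomials on a curve of the kind used by Abramovich and Voloch~\cite{AV} to obtain unboundedly many rational points in positive characteristic. The new steps are the passage from these polynomials to a list around a single word, and the converse in Section~\ref{sec:converse}.

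\begin{figure}[ht]
\centering
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Messages & Characteristic & Agreement & List size & Reference\\
\hline
Rational functions & any & $\sqrt R+\delta$ & $O(1)$ & Lemma~\ref{lem:johnson}\\
Polynomials & $>Rn$ & $R+\delta$ & $n^{O(1)}$ & \cite{BCPZZ,Jer}\\
Polynomials & $2$ & $\sqrt R-o(1)$ & $n^{\Omega(\log n)}$ & \cite{AGG}\\
Rational functions & any fixed & $\sqrt R-\delta$ & $2^{n^{\Omega(1)}}$ & Thm.~\ref{thm:main}\\
\hline
\end{tabular}
\caption{List sizes at constant rate. The first two rows are upper bounds. The last two are lower bounds at particular rates, such as $R=1/4$ in characteristic two.}
\label{fig:table}
\end{figure}

\subsection{Open questions}

Can the denominators be removed, or is the list size of every Reed--Solomon code quasi-polynomial up to capacity? To remove them from our construction, one would need many of the reduced denominators to divide one fixed polynomial of small degree. We do not know how to arrange this. It would also be interesting to extend the upper bound in part (ii) of Theorem~\ref{thm:main} from our word to all received words.

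\subsection{Organization}

Section~\ref{sec:tech} outlines the arguments and Section~\ref{sec:prelim} collects basic facts on rational function codes. Section~\ref{sec:spaced} constructs a large space of subfield-valued polynomials, and Section~\ref{sec:lists} turns it into large lists. Section~\ref{sec:converse} proves the converse in characteristic two. Section~\ref{sec:interp} discusses interpolation.

\section{Our techniques}\label{sec:tech}

\subsection{From subfield values to a single received word}

A nonconstant polynomial that maps $\F_n$ into $\F_Q$ has degree at least $n/Q$. Only polynomially many have degree exactly $n/Q$. If the degree may exceed $n/Q$ by $\delta n$, there are $2^{n^{\Omega(1)}}$ of them. Each one vanishes on about a $1/Q$ fraction of $\F_n$.

These polynomials $g$ have a long run of zero coefficients. They can be written as $g=X^{n/Q}u+N$, where $u$ has very small degree and $N$ has degree about $n/Q^2$. The top part varies with $g$, but after division by $u$ it is always $X^{n/Q}$. So on the zeros of $g$, the rational function $-N/u$ agrees with the fixed word $X^{n/Q}$. Its degree is about $n/Q^2$ and its agreement is about $n/Q$, which is the Johnson bound.

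\subsection{The converse}

Let $Q=2$ and suppose that $N/u$ is close to $X^{n/2}$. Then both $X^{n/2}u+N$ and $N^2+Xu^2$ vanish on the agreement set, and this set accounts for nearly all of their roots. Their ratio therefore has small degree. Rescaling by it gives a rational solution of $g^2+g=(X^n+X)U^2$. A local computation shows that the poles of $U$ are simple, and the expansion at infinity shows that their residues vanish. Hence $g$ is a polynomial with values in $\F_2$.

\section{Preliminaries on rational function codes}\label{sec:prelim}

Fix a field $\F$, a set $E\subseteq\F$ of $n$ evaluation points, and a word $\mathbf y=(y_\alpha)_{\alpha\in E}$.

\begin{defn}[Agreement]
A rational function $f\in\F(X)$ \emph{agrees} with $\mathbf y$ at $\alpha$ if $f$ has no pole at $\alpha$ and $f(\alpha)=y_\alpha$. The number of such $\alpha\in E$ is denoted by $\agr(f,\mathbf y)$.
\end{defn}

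The degree of a nonzero rational function $N/u$ means $\deg N-\deg u$. We write $\ord_\beta$ for the order of vanishing at $\beta$.

\begin{lemma}[Johnson bound]\label{lem:johnson}
Let $R=(k+\ell)/n$ and $\sqrt R<a\le1$. At most $1/(a^2-R)$ functions $f$ of type $(k,\ell)$ satisfy $\agr(f,\mathbf y)\ge an$.
\end{lemma}
\begin{proof}
Suppose there are $L$ such functions. For each one, choose $t=\lceil an\rceil$ points of agreement. Let $\mu_\alpha$ count the functions for which $\alpha$ was chosen. The difference of two distinct functions has a numerator of degree at most $k+\ell$, so they share at most $Rn$ chosen points. By the Cauchy--Schwarz inequality,
\[
(Lt)^2/n\le\sum_\alpha\mu_\alpha^2\le Lt+L^2Rn .
\]
Hence $L(a^2-R)\le t/n\le1$.
\end{proof}

The next lemma moves a list to other rates.

\begin{lemma}[Padding]\label{lem:pad}
Suppose that $L$ functions of type $(k,\ell)$ each agree with $\mathbf y$ in at least $t$ positions. Let $E_0,E_1\subseteq\F\setminus E$ be disjoint finite sets, and put $s=|E_1|$. Then some word on $E\cup E_0\cup E_1$ agrees with $L$ functions of type $(k+s,\ell)$, each in at least $t+s-\ell$ positions.
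\end{lemma}
\begin{proof}
Let $Z=\prod_{\beta\in E_1}(X-\beta)$. Replace each function $f$ by $Zf$. Take the word equal to $Z(\alpha)y_\alpha$ on $E$ and to zero elsewhere. The old agreements are preserved. Also $Zf$ vanishes at every point of $E_1$ that is not a pole of $f$, and $f$ has at most $\ell$ finite poles.
\end{proof}

\section{Subfield-valued polynomials of small degree}\label{sec:spaced}

Throughout this section, $Q$ is a prime power, $n=Q^m$, and $J$ is an integer with $2\le J\le m/2$. Put
\[
\eta=\frac1{Q^J-1},\qquad x=X^{n/Q}.
\]
We identify $\Z/m\Z$ with $\{0,1,\dots,m-1\}$. For $S\subseteq\Z/m\Z$, let $e(S)=\sum_{i\in S}Q^i$, and let $S+1$ denote the cyclic shift of $S$. Distinct sets $S$ give distinct exponents $e(S)$.

\begin{defn}[Spaced sets and polynomials]
A set $S\subseteq\Z/m\Z$ is \emph{$J$-spaced} if any two distinct elements have cyclic distance at least $J$. Let $\cS_J$ be the family of nonempty $J$-spaced sets. Let $\cG_J$ be the set of polynomials
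\[
g=\sum_{S\in\cS_J}c_SX^{e(S)}\in\F_n[X]\qquad\text{with } c_{S+1}=c_S^Q\text{ for all }S\in\cS_J .
\]
\end{defn}

\begin{lemma}\label{lem:count}
We have $|\cG_J|=Q^{|\cS_J|}$ and
\[
(J+1)^{\lfloor m/(2J)\rfloor}\le|\cS_J|+1\le(J+1)^{\lceil m/J\rceil}.
\]
\end{lemma}
\begin{proof}
The family $\cS_J$ is a union of orbits under the shift. The size $d$ of an orbit divides $m$. The coefficients on that orbit are determined by one of them, which can be any element of $\F_{Q^d}$. This gives the first claim.

For the lower bound, take $\lfloor m/(2J)\rfloor$ consecutive blocks of length $2J$, and choose at most one element from the first half of each block. Every set obtained in this way is $J$-spaced. For the upper bound, partition $\Z/m\Z$ into $\lceil m/J\rceil$ intervals of length at most $J$. A $J$-spaced set has at most one element in each.
\end{proof}

For $g\in\cG_J$ we separate the terms according to their top digit. Write
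\begin{equation}\label{eq:split}
g=xu+N,\qquad u=\sum_{S\ni m-1}c_SX^{e(S)-n/Q},\qquad N=\sum_{S\not\ni m-1}c_SX^{e(S)} .
\end{equation}

\begin{lemma}\label{lem:key}
Let $g\in\cG_J$ be nonzero. Then $u\ne0$,
\begin{equation}\label{eq:degrees}
\deg u<\frac{\eta n}{Q},\qquad \deg N<\frac{(1+\eta)n}{Q^2},\qquad \deg g<\frac{(1+\eta)n}{Q},
\end{equation}
and
\begin{equation}\label{eq:key}
g^Q-g=(X^n-X)\,u^Q .
\end{equation}
In particular, $g$ maps $\F_n$ into $\F_Q$.
\end{lemma}
\begin{proof}
Some $c_S$ is nonzero, and some shift of $S$ contains $m-1$. The coefficient of that shift is also nonzero, so $u\ne0$.

If $i$ is the largest element of a $J$-spaced set $S$, then
\[
e(S)<Q^i(1+Q^{-J}+Q^{-2J}+\cdots)=(1+\eta)Q^i .
\]
Taking $i=m-1$ gives the bounds on $u$ and $g$. Taking $i\le m-2$ gives the bound on $N$.

Finally, $Qe(S)=e(S+1)$ if $m-1\notin S$, and $Qe(S)=e(S+1)-1+n$ if $m-1\in S$. Since $c_S^Q=c_{S+1}$, we get
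\[
g^Q-g=(X^n-X)\sum_{S\ni m-1}c_{S+1}X^{e(S+1)-1}.
\]
The last sum equals $u^Q$.
\end{proof}

We will divide $g$ by $u$, so we need to know that little information is lost.

\begin{lemma}\label{lem:inject}
The rational function $g/u$ determines a nonzero $g\in\cG_J$ up to a factor in $\F_Q^*$.
\end{lemma}
\begin{proof}
Put $h=g/u$. Dividing~\eqref{eq:key} by $u^Q$ gives $h^Q-(X^n-X)=h/u^{Q-1}$. As $h\ne0$, this determines $u^{Q-1}$. Hence it determines $u$, and then $g=hu$, up to a factor in $\F_Q^*$.
\end{proof}

\section{Large lists at the Johnson radius}\label{sec:lists}

\subsection{The two families}

We keep the notation of Section~\ref{sec:spaced}. One family of functions agrees with its word on the zeros of $g$, and the other on the complement.

\begin{theorem}\label{thm:general}
Let $a\in\{1/Q,1-1/Q\}$ and $\mathbf y=(\alpha^{an})_{\alpha\in\F_n}$. At least
\[
2^{(J+1)^{\lfloor m/(2J)\rfloor}-2}
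\]
functions $f\in\F_n(X)$ of type $((a^2+\eta)n,\eta n)$ satisfy $\agr(f,\mathbf y)\ge(a-\eta)n$.
\end{theorem}
\begin{proof}
Let $g\in\cG_J$ be nonzero, and write it as in~\eqref{eq:split}. It is not constant. By Lemma~\ref{lem:key}, it takes each of the $Q$ values in $\F_Q$ at fewer than $(1+\eta)n/Q$ points of $\F_n$, and it takes no other values there.

First let $a=1/Q$, and define
\[
f_g=x-\frac gu=-\frac Nu .
\]
By~\eqref{eq:degrees}, this function has the stated type. It agrees with $\mathbf y$ wherever $g$ vanishes and $u$ does not. Therefore
\[
\agr(f_g,\mathbf y)\ge n-(Q-1)\frac{(1+\eta)n}Q-\frac{\eta n}Q=\Bigl(\frac1Q-\eta\Bigr)n .
\]

Next let $a=1-1/Q$, and define
\[
\tilde f_g=x^{Q-1}-\frac{g^{Q-1}-1}{u^{Q-1}}
=\frac{1-N\sum_{i=0}^{Q-2}(xu)^ig^{Q-2-i}}{u^{Q-1}} .
\]
The second equality uses $xu-g=-N$. The denominator has degree less than $\eta n$. The numerator has degree less than
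\[
(1+\eta)\Bigl(\frac1{Q^2}+\frac{Q-2}Q\Bigr)n=(1+\eta)a^2n ,
\]
so $\tilde f_g$ has the stated type. If $g(\alpha)\ne0$ for $\alpha\in\F_n$, then $g(\alpha)^{Q-1}=1$. Thus $\tilde f_g$ agrees with $\mathbf y$ wherever both $g$ and $u$ are nonzero, and
\[
\agr(\tilde f_g,\mathbf y)\ge n-\frac{(1+\eta)n}Q-\frac{\eta n}Q\ge(a-\eta)n .
\]

It remains to count. Clearly $f_g$ determines $g/u$. So does $\tilde f_g$, because~\eqref{eq:key} gives $x^{Q-1}-\tilde f_g=(X^n-X)u/g$. By Lemmas~\ref{lem:inject} and~\ref{lem:count}, each family has at least
\[
\frac{Q^{|\cS_J|}-1}{Q-1}\ge2^{|\cS_J|-1}\ge2^{(J+1)^{\lfloor m/(2J)\rfloor}-2}
\]
distinct members.
\end{proof}

\noindent\textsl{Choosing parameters.} Given $\delta\in(0,1)$, take $J=\max\{2,\lceil\log_Q(1+1/\delta)\rceil\}$. Then $\eta\le\delta$, and we obtain the following.

\begin{cor}\label{cor:main}
With this $J$, part (i) of Theorem~\ref{thm:main} holds for every fixed $c<\log(J+1)/(2J\log Q)$.
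\end{cor}

Alternatively, take $J=\lfloor m/(2D)\rfloor$ for a fixed integer $D\ge1$. Then $\eta=O(n^{-1/(2D)})$ and $\lfloor m/(2J)\rfloor\ge D$.

\begin{cor}\label{cor:sublinear}
Fix $Q$, $D$ and $a\in\{1/Q,1-1/Q\}$. For some $\ell=O(n^{1-1/(2D)})$, there are $2^{\Omega(\log^Dn)}$ functions of type $(a^2n+\ell,\ell)$ that agree with $(\alpha^{an})_{\alpha\in\F_n}$ in at least $an-\ell$ positions.
\end{cor}

\subsection{Every rate in characteristic two}

The points $2^{-j}$ and $1-2^{-j}$ are dense enough that padding from a neighboring one loses little.

\begin{theorem}\label{thm:allrates}
Part (iii) of Theorem~\ref{thm:main} holds, over fields of size at most $n^2$.
\end{theorem}
\begin{proof}
For $a_0\in(0,1)$ put
\[
\Gamma(a,a_0)=\min(a,a_0)\,\bigl(1-\max(a,a_0)\bigr).
\]
We first find $a_0$ of the form $2^{-j}$ or $1-2^{-j}$, with $j\ge1$, such that $\Gamma(a,a_0)\ge\frac34a(1-a)$. Both sides are unchanged when $(a,a_0)$ is replaced by $(1-a,1-a_0)$, so for this step we may assume $a\le1/2$. Let $P\ge2$ be the power of two with $1/(2P)<a\le1/P$. If $a\ge1/(2P-1)$, take $a_0=1/P$. Otherwise take $a_0=1/(2P)$. In the two cases, $\Gamma(a,a_0)/(a(1-a))$ equals
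\[
\frac{1-1/P}{1-a}\qquad\text{and}\qquad\frac1{2Pa}
\]
respectively. Each is at least $(2P-1)/(2P)\ge3/4$.

Now define
\[
(\lambda,\sigma)=
\begin{cases}
(a/a_0,\ 0)&\text{if }a\le a_0,\\
\bigl((1-a)/(1-a_0),\ (a-a_0)/(1-a_0)\bigr)&\text{if }a>a_0 .
\end{cases}
\]
In both cases $\lambda a_0+\sigma=a$ and $\lambda a_0^2+\sigma=a-\Gamma(a,a_0)\le R$. In the second case $\sigma=1-\lambda$.

Apply Corollary~\ref{cor:main} with $a_0$ and $\delta/4$, at a large length $n_0$. Let $n=\lceil n_0/\lambda\rceil$, and choose $n-n_0$ new points in $\F_{n_0^2}$. Apply Lemma~\ref{lem:pad}, placing all the new points in $E_0$ in the first case and in $E_1$ in the second. The resulting functions have type $((R+\delta/4)n+O(1),\delta n/4)$ and agreement at least $(a-\delta/2)n-O(1)$. Since $n=O(n_0)$, their number is $2^{n^{\Omega(1)}}$.
\end{proof}

\section{The whole list in characteristic two}\label{sec:converse}

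In this section $Q=2$, $n=2^m\ge8$, $x=X^{n/2}$, and $\mathbf y=(\alpha^{n/2})_{\alpha\in\F_n}$. We allow coefficients in any extension field $\F$ of $\F_n$, which we may take to be algebraically closed.

\begin{theorem}\label{thm:converse}
Let $0<\delta\le1/40$. Suppose $f\in\F(X)$ has type $((\frac14+\delta)n,\delta n)$ and $\agr(f,\mathbf y)\ge(\frac12-\delta)n$. Then there are polynomials $g$ and $U\ne0$ such that
\[
g^2+g=(X^n+X)U^2,\qquad \deg g\le(\tfrac12+3\delta)n,\qquad f=x+g/U .
\]
\end{theorem}
\begin{proof}
Write $f=N/u$ in lowest terms. Let $P$ be the monic polynomial whose roots are the points of agreement, each taken once. The proof has three steps.

\smallskip\noindent{\bf Rescaling.} At a point $\alpha$ of agreement we have $N(\alpha)=\alpha^{n/2}u(\alpha)$, and so $N(\alpha)^2=\alpha u(\alpha)^2$. Hence
\[
xu+N=Pc_1,\qquad N^2+Xu^2=Pc_2
\]
for some polynomials $c_1$ and $c_2$. Here $c_1\ne0$ because $\deg(xu)>\deg N$. Also $c_2\ne0$, because $N^2+Xu^2$ has derivative $u^2\ne0$. Comparing degrees gives $\deg c_1\le2\delta n$ and $\deg c_2\le3\delta n$.

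Define the rational functions
\[
U=uc_1/c_2,\qquad M=Nc_1/c_2,\qquad g=xU+M .
\]
Then $f=M/U=x+g/U$. Moreover $\deg U\le3\delta n$ and $\deg M\le(\frac14+3\delta)n$, so $\deg g\le(\frac12+3\delta)n$. Both $g$ and $M^2+XU^2$ equal $Pc_1^2/c_2$. Therefore
\begin{align}
g&=M^2+XU^2,\label{eq:c1}\\
g^2+g&=(X^n+X)U^2,\label{eq:c2}\\
M^2+M&=XU^2+xU.\label{eq:c3}
\end{align}
It suffices to show that $U$ is a polynomial, since~\eqref{eq:c2} then shows that $g$ has no finite pole.

\smallskip\noindent{\bf The poles of $U$ are simple.} Suppose $\ord_\beta U=-e<0$ for some $\beta\in\F$. By~\eqref{eq:c1},
\[
g=(M+\sqrt\beta\,U)^2+(X+\beta)U^2 .
\]
The first summand is zero or has even order at $\beta$, and the second has the odd order $1-2e$. Thus $\ord_\beta g\le1-2e<0$. Then~\eqref{eq:c2} gives $2\,\ord_\beta g\ge-2e$. So $-e\le1-2e$, that is, $e=1$.

\smallskip\noindent{\bf The residues vanish.} We can now write
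\[
U=U_0+\sum_{\beta\in B}\frac{r_\beta}{X+\beta},
\]
where $U_0$ is a polynomial and $|B|\le\deg c_2\le3\delta n$. Expand both sides of~\eqref{eq:c3} as Laurent series in $1/X$. Consider an odd exponent $\nu$ with $(\frac14+3\delta)n<\nu<n/2$. The series $M^2$ has only even exponents. The series $M$ and $XU^2$ have degree less than $\nu$, since $6\delta n+1\le(\frac14+3\delta)n$. So the coefficient of $X^\nu$ in $xU$ is zero.

As $n/2$ is even, this says that the coefficient of $X^{-(2i+1)}$ in $U$ vanishes whenever $0<2i+1<(\frac14-3\delta)n$. That coefficient equals $\sum_{\beta\in B}r_\beta(\beta^2)^i$. The range includes $i=0,1,\dots,|B|-1$, because $6\delta\le\frac14-3\delta$. The elements $\beta^2$ are distinct, so the Vandermonde determinant shows that every $r_\beta$ is zero. Hence $U$ is a polynomial.
\end{proof}

\begin{cor}\label{cor:exact}
Part (ii) of Theorem~\ref{thm:main} holds.
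\end{cor}
\begin{proof}
Let $J$ be the largest integer with $2^{-J}>3\delta$. Then $J\ge3$, and we take $m\ge2J$. Let $f$ be in the list, and let $g=\sum_ec_eX^e$ and $U$ be given by Theorem~\ref{thm:converse}. The polynomial $g$ determines $U^2$, and hence $U$ and $f$.

Now $g$ maps $\F_n$ into $\F_2$ and has degree less than $n-1$. So its coefficients lie in $\F_n$, and $g^2\equiv g\pmod{X^n+X}$. It follows that $c_0\in\F_2$. It also follows that $c_{e'}=c_e^2$ for $1\le e\le n-2$, where $e'$ is obtained by shifting the $m$ binary digits of $e$ cyclically.

Suppose $c_e\ne0$ and $e$ has two ones at cyclic distance $j<J$. Some cyclic shift of $e$ has ones in positions $m-1$ and $m-1-j$. That shift is at least $(\frac12+2^{-J})n>\deg g$, yet its coefficient is nonzero. This is a contradiction, so $g\in\cG_J+\F_2$. By Lemma~\ref{lem:count},
\[
\log L\le|\cS_J|+1\le(J+1)^{\lceil m/J\rceil}=n^{(1+o(1))\log(J+1)/J}.
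\]
Since $J=\Theta(\log(1/\delta))$, this is the stated upper bound. The lower bound is Corollary~\ref{cor:main}, where the spacing is also $\Theta(\log(1/\delta))$.
\end{proof}

\section{Interpolation does not see small denominators}\label{sec:interp}

The decoders of~\cite{GS99,BCPZZ} begin by finding an equation that every nearby polynomial satisfies; see~\cite{HKS} for an exposition. The following definition records what their first step provides, with $d=0$ in the case of~\cite{GS99}. We write $\varphi^{(j)}$ for the $j$th Hasse derivative of $\varphi$.

\begin{defn}[Interpolant]
A nonzero polynomial $\Phi\in\F[X,Y_0,\dots,Y_d]$ is a \emph{$(k,t)$-interpolant} for $\mathbf y$ with multiplicity $\mu$ if the following hold.
\begin{enumerate}
\item Its $(1,k,\dots,k)$-weighted degree is less than $\mu t$.
\item For each $\alpha\in E$ and each $\varphi\in\F[[X-\alpha]]$ with constant term $y_\alpha$, the series $\Phi(X,\varphi,\varphi^{(1)},\dots,\varphi^{(d)})$ is divisible by $(X-\alpha)^\mu$.
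\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:interp}
Let $\Phi$ be a $(k,t)$-interpolant for $\mathbf y$, with $k>0$. Every $f$ of type $(k,\ell)$ with
\[
\agr(f,\mathbf y)\ge t\bigl(1+(d+1)\ell/k\bigr)
\]
satisfies $\Phi(X,f,f^{(1)},\dots,f^{(d)})=0$.
\end{lemma}
\begin{proof}
Write $f=N/u$ in lowest terms. The Leibniz rule gives
\[
uf^{(j)}=N^{(j)}-\sum_{i=1}^ju^{(i)}f^{(j-i)} .
\]
By induction on $j$, the function $u^{j+1}f^{(j)}$ is a polynomial and $\deg f^{(j)}\le k$.

Let $T$ be the total degree of $\Phi$ in $Y_0,\dots,Y_d$. The bound on the weighted degree gives $T<\mu t/k$. So
\[
u^{(d+1)T}\,\Phi(X,f,f^{(1)},\dots,f^{(d)})
\]
is a polynomial of degree less than $\mu t+(d+1)\ell\mu t/k$. It vanishes to order at least $\mu$ at every point of agreement, and therefore it is zero.
\end{proof}

\begin{cor}
Fix $Q$, $d$, $a\in\{1/Q,1-1/Q\}$ and $\varepsilon\in(0,a)$. There is $c>0$ such that the following holds for $n=Q^m$ and all large $m$. For every $((a^2+\varepsilon)n,(a-\varepsilon)n)$-interpolant $\Phi$ of order at most $d$ for the word $(\alpha^{an})_{\alpha\in\F_n}$, the equation $\Phi=0$ has at least $2^{n^c}$ rational solutions that agree with the word in at least $(a-\varepsilon)n$ positions.
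\end{cor}
\begin{proof}
Choose $\delta\in(0,\varepsilon)$ so small that $a-\delta\ge(a-\varepsilon)\bigl(1+(d+1)\delta/a^2\bigr)$. Apply Lemma~\ref{lem:interp} to the functions given by Corollary~\ref{cor:main}.
\end{proof}

So beyond the Johnson radius, an interpolated equation and the agreement condition together leave $2^{n^{\Omega(1)}}$ candidates. To get a quasi-polynomial bound for Reed--Solomon codes in fixed characteristic, one would have to separate the polynomials from rational functions whose denominators have degree $o(n)$.

\end{document}
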